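# Quantum Adams operations and p-curvature from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Lee proved that the $p$-curvature of the Kähler $q$-difference connection of a Higgs branch equals the descendant quantum Adams operator. We give a shorter proof, in the same generality. Multiplication by the rotation-invariant function $1-t/x$ gives one short exact sequence on the universal curve. Its determinant yields an explicit equivariant isomorphism between the line bundles that define the two operators. No computation on a reducible curve is needed.

## 1. Introduction

### Previous results

Okounkov [O, §8.1] constructed a flat $q$-difference connection from quasimap counts. It has one coefficient $M_L(z)$ for each line bundle $L$. Pushkar, Smirnov and Zeitlin [PSZ] identified $M_L(z)$ at $q=1$ with quantum multiplication by a quantum line bundle, for cotangent bundles of Grassmannians. Koroteev and Smirnov [KS] studied the product

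$$M_L(zq^{(k-1)L})\cdots M_L(zq^{L})\,M_L(z)$$

at a primitive $k$-th root of unity $q=\zeta$. This is the $p$-curvature of the connection, with $p=k$ not necessarily prime.

Bai and Lee introduced quantum Adams operators, which count quasimaps with insertions at the $k$-th roots of unity. They proved that the $p$-curvature along $L$ equals the descendant quantum Adams operator of $L$ [BL, Theorem 1.7 = Theorem 5.5]. This is the theorem reproved here. To my knowledge, theirs is the only previous proof. Their list of formal properties of the operators [BL, Theorem 1.4] is a separate statement, which we neither use nor reprove.

The cohomological analogue, for quantum Steenrod operations, has been proved in various settings [L, BLP, PS, R, S]. Those results do not give the $K$-theoretic statement.

### What is new

The operator identity is due to Bai and Lee. The new contributions are:

1. A proof from a single exact sequence. The only identity that has to be checked reduces to the fact that a complex polynomial without zeros is constant.
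2. An explicit canonical isomorphism of equivariant line bundles, over the whole moduli stack, that underlies the operator identity.

The proof dispenses with both technical ingredients of [BL]: the computation of a derived pushforward along the contraction of the bubbles, and the deformation lemma in equivariant $K$-theory. It uses the definitions of [BL] and none of its lemmas. Section 4 compares the two proofs.

## 2. Definitions and statement

We work over $\mathbb C$ in the setting of [BL, §2.1]. Thus

$$X=\mu^{-1}(0)/\!\!/_\theta\, G\ \subset\ \mathfrak X=[\mu^{-1}(0)/G]$$

is a Higgs branch with an action of a torus $\mathbf T$. Let $L$ be any $\mathbf T$-equivariant line bundle on $\mathfrak X$, and let $k\ge2$ be any integer.

### Curves and line bundles

An *expansion* is a curve $C$ obtained from $\mathbb P^1$ by attaching chains of rational curves, called *bubbles*, at $0$ and $\infty$. The chains may be empty, and the two ends of $C$ are marked. We write $x\colon C\to\mathbb P^1$ for the map contracting the bubbles (called $\pi$ in [BL]), and also for the coordinate on $\mathbb P^1$.

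Let $\rho\colon C\to S$ be a family of expansions and $\mathcal L$ a line bundle on $C$. The map $(x,\rho)\colon C\to\mathbb P^1\times S$ is an isomorphism over $\mathbb G_m\times S$. So each $t\in\mathbb G_m$ determines a section $\{x=t\}$. We write $\mathcal L_t$ for the restriction of $\mathcal L$ to this section. It is a line bundle on $S$.

Let $\mathcal O(-0)\subset\mathcal O_{\mathbb P^1}$ be the ideal sheaf of $0$, with its natural rotation action. Let $I=x^*\mathcal O(-0)$ be its pullback as a line bundle. The $K$-theoretic pullback of the skyscraper sheaf at $0$ is then $x^*\mathcal O_0=\mathcal O_C-I$. With $\lambda(\mathcal E)=\det R\rho_*\mathcal E$, put

$$D(\mathcal L):=\det H^\bullet(\mathcal L\otimes x^*\mathcal O_0)=\lambda(\mathcal L)\otimes\lambda(\mathcal L\otimes I)^{-1}.\tag{1}$$

### The two operators

Let $Q_d$ be the stack of stable quasimaps $(C,x,f\colon C\to\mathfrak X)$ of degree $d$, relative to $0$ and $\infty$. An element $g\in\mathbb C_q^\times$ acts by replacing $x$ with $gx$, and $\mathbf T$ acts through $f$. The line bundle $\mathcal L=f^*L$ on the universal curve is $\mathbb C_q^\times\times\mathbf T$-equivariant.

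For a $\mu_k\times\mathbf T$-equivariant line bundle $E$ on $\bigsqcup_d Q_d$, set

$$\langle E\rangle=\Big(\sum_d z^d\,(\mathrm{ev}_0\times\mathrm{ev}_\infty)_*\big(\widehat{\mathcal O}_{\rm vir}\otimes E|_{Q_d}\big)\Big)\circ\mathbf G^{-1}\ \in\ \operatorname{End}\big(K_{\mu_k\times\mathbf T}(X)\big)[\![z^{\rm eff}]\!].$$

Here $\widehat{\mathcal O}_{\rm vir}$ is the twisted virtual structure sheaf, $\mathbf G$ is the gluing operator, and classes on $X\times X$ act by convolution. We need only that $\langle E\rangle$ depends on nothing but the equivariant isomorphism class of $E$.

The connection coefficient and the descendant quantum cyclic power are defined in [BL, §§2.2, 3.2] by

$$M_L(z)=\big\langle D(\mathcal L)\big\rangle,\qquad Q\Psi^{{\rm desc},k}_L(z)=\Big\langle\bigotimes_{\xi\in\mu_k}\mathcal L_\xi\Big\rangle.\tag{2}$$

The second insertion is the pullback of $L^{\boxtimes k}$ by evaluation at the roots of unity. An element $g\in\mu_k$ acts on it by carrying the factor $\mathcal L_\xi$ to the factor $\mathcal L_{g\xi}$.

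Write $|_{q=\zeta}$ for reduction modulo the cyclotomic polynomial $\Phi_k(q)$. The $p$-curvature [BL, Definition 5.1] and the descendant quantum Adams operator [BL, §3.3] are

$$M_{L,\zeta}=M_{L^k}\big|_{q=\zeta},\qquad Q\psi_L^{{\rm desc},k}=Q\Psi_L^{{\rm desc},k}\big|_{q=\zeta}.\tag{3}$$

As in [BL] and [KS], the operator $M_{L^k}$ is the iterated product displayed in the introduction. This is the flatness of Okounkov's connection, $M_{L_1L_2}(z)=M_{L_2}(zq^{L_1})M_{L_1}(z)$; see [O, §8.1] and [KS, §1.1].

> **Theorem.** On every $Q_d$ there is a canonical isomorphism of $\mu_k\times\mathbf T$-equivariant line bundles
> $$D(\mathcal L^{k})\ \cong\ \bigotimes_{\xi\in\mu_k}\mathcal L_\xi .\tag{4}$$
> Consequently $M_{L^k}(z)=Q\Psi_L^{{\rm desc},k}(z)$, and
> $$M_{L,\zeta}(z)=Q\psi_L^{{\rm desc},k}(z).$$

### Two standard facts

**(A) Additivity of the determinant** ([KM]; [ACG, Ch. XIII, §4]). On a family of nodal curves over $S$, a short exact sequence $0\to\mathcal E'\to\mathcal E\to\mathcal E''\to0$ of $S$-flat coherent sheaves gives an isomorphism
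$$\lambda(\mathcal E)\cong\lambda(\mathcal E')\otimes\lambda(\mathcal E'').$$
Both $\lambda$ and this isomorphism are compatible with base change and with isomorphisms of the data. We regard all determinants as ordinary, ungraded line bundles.

**(B) Smoothing of nodes.** The stack $\mathcal P$ of pairs (expansion, line bundle on it) is smooth, and the pairs without bubbles form a dense open substack.

Indeed, marking the point $x=1$ identifies the stack of expansions with an open substack of the stack of three-pointed prestable curves of genus zero (cf. [ACFW, §3.1]). That stack is smooth, and smooth curves are dense in it. The stack $\mathcal P$ is algebraic and smooth over it, because $H^2(C,\mathcal O_C)=0$ (see [CKM, §2.1], with group $\mathbb G_m$). Smooth maps are open, so density is preserved.

## 3. Proof of the theorem

**Step 1: the exact sequence.** For $t\in\mathbb C$, multiplication by $1-t/x=(x-t)/x$ is a map of line bundles $\mathcal O(-0)\to\mathcal O_{\mathbb P^1}$. It has a simple zero at $t$ and no other zero. For $t\ne0$, pulling it back to any family $(C\to S,\mathcal L)$ gives

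$$0\longrightarrow\mathcal L\otimes I\xrightarrow{\ 1-t/x\ }\mathcal L\longrightarrow\mathcal L|_{x=t}\longrightarrow0.\tag{5}$$

This sequence is exact: the first map is invertible away from $\{x=t\}$, and near that section $C$ coincides with $\mathbb P^1\times S$. By (A) and (1) we obtain an isomorphism

$$\alpha_t(\mathcal L)\colon\ D(\mathcal L)\xrightarrow{\ \sim\ }\mathcal L_t .$$

Treating $t$ as a variable, $\alpha$ is an isomorphism of line bundles on $\mathbb G_m\times S$, compatible with base change. It has two further properties.

* **(a)** If the family has no bubbles, then (5) is exact over all of $\mathbb A^1\times S$. So $\alpha$ extends to an isomorphism across $t=0$.
* **(b)** The function $1-t/x$ is invariant under $(t,x)\mapsto(gt,gx)$. So for $S=Q_d$, an element $(g,h)\in\mathbb C_q^\times\times\mathbf T$ carries $\alpha_t$ to $\alpha_{gt}$.

**Step 2: independence of $t$.** Apply Step 1 to $\mathcal L^k$ and to $\mathcal L$, and form the composite

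$$\varphi_t\colon\ D(\mathcal L^k)\xrightarrow{\ \alpha_t(\mathcal L^k)\ }\mathcal L_t^{\otimes k}\xrightarrow{\ (\alpha_t(\mathcal L)^{-1})^{\otimes k}\ }D(\mathcal L)^{\otimes k}.$$

We claim that $\varphi_t=\varphi_1$. The ratio $u(t)=\varphi_t/\varphi_1$ is a regular function on $\mathbb G_m\times S$, compatible with base change. It therefore suffices to show that $u=1$ in the universal case $S=\mathcal P$.

At a $\mathbb C$-point of $\mathcal P$ without bubbles, (a) shows that $u(t)$ is a polynomial in $t$ with no zeros. Hence $u(t)=u(1)=1$ there. By (B), such points are dense and $\mathbb G_m\times\mathcal P$ is reduced. So $u=1$ identically.

**Step 3: conclusion.** Take $S=Q_d$ and consider the isomorphisms

$$D(\mathcal L^k)\xrightarrow{\ \varphi_1\ }D(\mathcal L)^{\otimes k}\xrightarrow{\ \bigotimes_{\xi}\alpha_\xi(\mathcal L)\ }\bigotimes_{\xi\in\mu_k}\mathcal L_\xi .$$

By (b), an element $(g,h)$ carries $\varphi_1$ to $\varphi_g$, which equals $\varphi_1$ by Step 2. So the first arrow is equivariant.

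By (b) again, the second arrow is $\mu_k\times\mathbf T$-equivariant, provided that $(g,h)$ acts on $D(\mathcal L)^{\otimes k}$ by acting on each factor and then permuting the factors by $\xi\mapsto g\xi$. But permuting the factors of a tensor power of a line bundle is the identity map, since it fixes $e\otimes\dots\otimes e$ for a local generator $e$. This action is therefore the usual one, and (4) follows.

Applying $\langle\,\cdot\,\rangle$ to (4) and using (2) gives $M_{L^k}=Q\Psi_L^{{\rm desc},k}$. Reducing modulo $\Phi_k(q)$ and using (3) gives $M_{L,\zeta}=Q\psi_L^{{\rm desc},k}$. $\qquad\blacksquare$

**Remark.** Step 2 smooths only the curve and the line bundle, and forgets the quasimap. The stack $Q_d$ may be nonreduced, and it may have components on which every curve has bubbles. Neither matters, because $u$ is pulled back from $\mathcal P$. The proof of (4) also uses nothing about the target, so (4) holds for quasimaps to any GIT quotient.

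## 4. Comparison with the original proof

The strategy of comparing the two insertions through $D(\mathcal L)^{\otimes k}$ is that of Bai and Lee, who describe their theorem as an analogue of the $q=1$ result of [PSZ]. They make the two comparisons by separate arguments. Here both come from the sequence (5).

| Task | Proof in [BL, §5.2] | Proof here |
|---|---|---|
| Compare $D(\mathcal L^k)$ with $D(\mathcal L)^{\otimes k}$ | Apply the projection formula to the contraction. Decompose $R\pi_*\mathcal L$ by a distinguished triangle for the main component and the bubbles. Compute its determinant by Riemann–Roch on the bubbles. | Use $\alpha_1$. Equivariance holds because a polynomial without zeros is constant. |
| Reach the roots of unity | Rewrite the tensor power as the determinant of a direct sum. Reduce to $\mathbb P^1$ using $R\pi_*\mathcal O_C=\mathcal O_{\mathbb P^1}$, and deform $k$ points in equivariant $K$-theory (Lemma 5.4). Convert back to a tensor product. | Use $\bigotimes_\xi\alpha_\xi$. |

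Fact (A) is used in both proofs. Our only other input is (B), a case of the smoothness statement that already underlies the construction of the virtual structure sheaf.

Two points that need extra care in the original route do not arise here.

* **Families.** The computations in [BL] are written for one curve at a time, whereas the theorem needs an identity over the moduli stack. The maps $\alpha_t$ are defined in families from the start.
* **Signs.** The determinant of a cyclically permuted direct sum of $k$ lines differs from their tensor product by the sign character, which is nontrivial for even $k$. A route through direct sums meets this character twice, and the two occurrences cancel. We never form a direct sum.

Finally, $D(\mathcal L)$ is the Deligne pairing of $\mathcal L$ with $I^{-1}$, and Steps 1 and 2 are special cases of the norm formula and the bilinearity of that pairing [D]. This viewpoint suggested the argument, but no result about the pairing is used.
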